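\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\newcommand{\dV}{\,dV_g}
\newcommand{\1}{\mathbf 1}
\title[Cut loci of isospectral three-manifolds]
{Cut loci and short geodesics on isospectral three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li, Wu and Zhou showed that the closed geodesics of a closed
three-manifold cannot be shorter than a constant determined by the
Laplace spectrum, and hence that isospectral families are compact.
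We give a short proof that does not use the wave equation.
Dirichlet's principle, applied to one explicit radial function, shows
that the remainder in the two-term heat expansion bounds the measure of
the set of geodesics that stop minimizing early. A short closed geodesic
produces too many of these. The resulting length bound is explicit up
to a universal constant.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed connected Riemannian
three-manifold, and $0=\lambda_0<\lambda_1\le\cdots$ are the eigenvalues
of $\Delta=-\operatorname{div}\nabla$, listed with multiplicity.
Kac \cite{Kac} popularized the problem of recovering a space from its
eigenvalues. The examples of Milnor \cite{Milnor} and Sunada
\cite{Sunada} show that this is impossible in general, and one asks
instead whether the metrics sharing a spectrum form a compact set.

Osgood, Phillips and Sarnak \cite{OPS} answered this for surfaces.
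Conformal classes on three-manifolds were treated by Brooks, Perry and
Yang \cite{BPY} and by Chang and Yang \cite{CY}. Brooks, Perry and
Petersen \cite{BPP} obtained compactness in dimension three under
control of the Sobolev constant, and Zhou \cite{Zhou} obtained it in
all dimensions under a two-sided curvature bound. The conditional result
that we need involves the least length $\ell(g)$ of a nonconstant closed
geodesic, contractible or not.

\begin{theorem}[Anderson \cite{Anderson}]\label{thm:anderson}
Fix a spectrum $\Lambda$ and $\varepsilon>0$. The closed
three-manifolds with spectrum $\Lambda$ and $\ell(g)\ge\varepsilon$
fall into finitely many diffeomorphism types, and they form a
$C^\infty$-compact set modulo diffeomorphisms.
\end{theorem}

Li, Wu and Zhou recently showed that the length hypothesis holds
automatically. The purpose of this paper is to give a simpler proof of
their theorem.

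\begin{theorem}[Li--Wu--Zhou \cite{LWZ}]\label{thm:main}
For each spectrum $\Lambda$ of a smooth closed connected three-manifold
there is $\varepsilon_\Lambda>0$ such that
$\ell(g)\ge\varepsilon_\Lambda$ for all smooth closed connected
three-manifolds $(M,g)$ with spectrum $\Lambda$. These manifolds
therefore form a $C^\infty$-compact set modulo diffeomorphisms, with
finitely many diffeomorphism types.
\end{theorem}

The proof in \cite{LWZ} builds a Hadamard parametrix for the wave
equation below the conjugate radius, pushes it forward to $M$, and
estimates the remainder in trace norm. It then shows that the trace of
the sine propagator fails to be $C^1$ at $\ell(g)$, and compares with a
reference metric of the same spectrum. We replace all of this by a single
energy inequality. The only spectral object we use is the heat trace
\begin{equation}\label{eq:heat}
 H_g(t)=\sum_{i\ge0}e^{-t\lambda_i}
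 \sim(4\pi t)^{-3/2}\sum_{m\ge0}a_mt^m,\qquad t\to0.
\end{equation}
Define
\begin{equation}\label{eq:beta}
 \beta(g)=\sup_{t>0}\frac{H_g(t)-(4\pi t)^{-3/2}(a_0+a_1t)}{\sqrt t},
 \qquad \Theta(g)=\beta(g)+|a_4|^{1/5}.
\end{equation}
The quotient in \eqref{eq:beta} tends to $(4\pi)^{-3/2}a_2$ as $t\to0$,
and its numerator tends to $1$ as $t\to\infty$. Hence $\beta(g)$ and
$\Theta(g)$ are finite and positive, and they depend only on the
spectrum. Write $K(g)=\max_M|\Rm|$, with $K^{-1/2}=\infty$ when $g$ is
flat. We prove the following quantitative form of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quant}
There is a universal $c>0$ such that every $(M,g)$ satisfies
\[
 \min\{2\inj(g),\,K(g)^{-1/2}\}\ge\frac{c}{\Theta(g)}.
\]
\end{theorem}

We fix some notation. The letters $C$ and $c$ denote positive universal
constants. For $v$ in the unit tangent bundle $SM$, let $\gamma_v$ be
the geodesic with initial vector $v$, and let $\tau(v)$ be its cut time,
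the last time at which it minimizes. Write the volume element in polar
coordinates about a point as $j(v,r)\,dr\,dv$, and put $j(v,r)=0$ for
$r\ge\tau(v)$. The Liouville measure $d\mu=dv\,dV_g$ on $SM$ has total
mass $4\pi\Vol(M)$ and is invariant under the geodesic flow. We use
three textbook facts \cite{ChavelRG}. Klingenberg's lemma says that
\begin{equation}\label{eq:klingenberg}
 \inj(g)=\min\{\conj(g),\ell(g)/2\},
\end{equation}
where $\conj(g)$ is the conjugate radius. If $K(g)\le1$, then
$\conj(g)\ge\pi$. Under the same hypothesis, the comparison theorems of
Bishop and G\"unther give
\begin{equation}\label{eq:comparison}
 j(v,r)\le\sinh^2r\quad(r>0),\qquad
 j(v,r)\ge\sin^2r\quad\bigl(0<r<\min\{\inj(g),\pi\}\bigr).
\end{equation}

Rescale the metric so that the minimum in Theorem~\ref{thm:quant}
equals $1$. Then either $K(g)=1$, or there is a closed geodesic of
length $1$. We must show that $\Theta(g)\ge c$, and we do so in three
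steps.

First, if $K(g)=1$, then $\beta(g)+|a_4|\ge c$ by a Sobolev estimate.
This step follows the rescaling idea of \cite[Section~2]{LWZ}. We give
a shorter version that does not need $a_3$.

Second, the measure of $\{\tau\le1\}$ is at most $C\beta(g)$. This is
the new step. We compare the Green function of $\Delta+4$ with its
Euclidean model, regarded as a function of the distance. The energy of
the model depends only on the areas of distance spheres, and a geodesic
that has stopped minimizing contributes no area. Two known ideas enter
here. The constant term of a Green function has a variational
characterization \cite{HH}, and its integral is a regularized trace
\cite{Okikiolu,Ludewig}. Averaging the Riccati inequality over $SM$ goes
back to Green \cite{Green}, and it was applied to areas of spheres by
Kwong \cite{Kwong} and by Brown and Freedman \cite{BF}. We prove the
versions that we need.

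Third, geodesics that start near a closed geodesic of length $1$ almost
close up at time $1$, so $\{\tau\le1\}$ has measure at least $c$. This
is in the spirit of Cheeger's estimate for closed geodesics
\cite{Cheeger}.

Sections~\ref{sec:curvature}, \ref{sec:cut} and \ref{sec:conclusion}
carry out these steps in order. No result of \cite{LWZ} is used, and
Theorem~\ref{thm:anderson} serves only to pass from the length bound to
compactness.

\section{Heat coefficients and the maximum of the curvature}
\label{sec:curvature}

\begin{theorem}\label{thm:curvature}
If $K(g)\le1$ and $\inj(g)\ge1/2$, then
$K(g)^2\le C(\beta(g)+|a_4|)$.
\end{theorem}

In dimension three $\Rm$ is a universal linear function of $\Ric$, and
$|\Rm|^2=4|\Ric|^2-R^2$. The classical formulas \cite{BGM} for the
first coefficients in \eqref{eq:heat} therefore read
\[
 a_0=\Vol(M),\qquad a_1=\frac16\int_MR\dV,\qquad
 a_2=\frac1{120}\int_M(R^2+2|\Ric|^2)\dV.
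\]
Since $a_2\le(4\pi)^{3/2}\beta(g)$, we get
\begin{equation}\label{eq:L2}
 \|\Ric\|_2^2+\|\Rm\|_2^2\le C\beta(g).
\end{equation}
We also use the leading-term formula of Branson, Gilkey and \O rsted
\cite{BGO}:
\begin{equation}\label{eq:a4}
 a_4=\frac1{30240}\int_M\bigl(11|\nabla^2R|^2+2|\nabla^2\Ric|^2\bigr)\dV
      +\int_MP\dV.
\end{equation}
Here $P$ is a universal linear combination of complete contractions of
weight eight with at least three curvature factors, that is, of
$\Rm^{\otimes4}$, $\Rm\otimes\nabla\Rm\otimes\nabla\Rm$ and
$\Rm\otimes\Rm\otimes\nabla^2\Rm$.

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
We have $|\nabla^2\Rm|\le C|\nabla^2\Ric|$, and integration by parts
gives $\|\nabla\Rm\|_2^2\le C\|\Rm\|_2\|\nabla^2\Rm\|_2$. As
$|\Rm|\le1$, formula \eqref{eq:a4} yields
\[
 \|\nabla^2\Rm\|_2^2\le
 C\bigl(|a_4|+\|\Rm\|_2^2+\|\Rm\|_2\|\nabla^2\Rm\|_2\bigr).
\]
Absorbing the last term and using \eqref{eq:L2}, we find
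\begin{equation}\label{eq:H2}
 \|\Rm\|_2^2+\|\nabla^2\Rm\|_2^2\le C(\beta(g)+|a_4|).
\end{equation}

Fix $x\in M$ and $v\in S_xM$, and let $T(r)$ be the curvature tensor
at $\gamma_v(r)$, written in a parallel orthonormal frame. The function
$\chi(r)=r(1-4r^2)^2$ has $\chi(0)=\chi(1/2)=\chi'(1/2)=0$ and
$\chi'(0)=1$, so
\[
 T(0)=\int_0^{1/2}(\chi T''-\chi''T)\,dr.
\]
On this interval $|\chi|+|\chi''|\le Cr$, and $r^2\le Cj(v,r)$ by
\eqref{eq:comparison}. The Cauchy--Schwarz inequality gives
\[
 |\Rm(x)|^2\le C\int_0^{1/2}
 \bigl(|\Rm|^2+|\nabla^2\Rm|^2\bigr)(\gamma_v(r))\,j(v,r)\,dr.
\]
Integrate over $v\in S_xM$ and apply \eqref{eq:H2}.
\end{proof}

\section{The cut locus and the heat remainder}\label{sec:cut}

For $r>0$ set
\[
 A_x(r)=\int_{S_xM}j(v,r)\,dv,\qquad A(r)=\int_MA_x(r)\dV(x),\qquad
 N(r)=\mu\{\tau\le r\}.
\]

\begin{theorem}\label{thm:cut}
If $K(g)\le1$, then $N(1)\le C\beta(g)$.
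\end{theorem}

We bound $A$ from above by comparison geometry, and we bound a weighted
integral of $A$ from below by Dirichlet's principle.

\subsection{The average area of spheres}

\begin{lemma}\label{lem:area}
If $K(g)\le1$, then for all $r>0$,
\[
 A(r)-4\pi r^2a_0\le
 -\frac{4\pi}3a_1r^4+C\beta(g)r^6e^{2r}-\frac34r^2N(r).
\]
\end{lemma}

\begin{proof}
For $v\in SM$ put $q(s)=\Ric(\gamma_v'(s),\gamma_v'(s))$ and
\[
 z=z(v,r)=-\int_0^rs\Bigl(1-\frac sr\Bigr)q(s)\,ds.
\]
Suppose first that $r<\tau(v)$. The function
$\psi=\partial_r\log(j/r^2)$ is $O(r)$ at $0$, and $\psi+2/r$ is the
mean curvature of the distance sphere. The Riccati inequality
\[
 (\psi+2/r)'+\tfrac12(\psi+2/r)^2\le-q
\]
implies $(r^2\psi)'\le-r^2q$. Integrating twice gives $j/r^2\le e^z$.
Also $j/r^2\le e^{2r}$, by \eqref{eq:comparison}. If $z\le1$ we use the
first bound and $e^z\le1+z+z^2$; if $z>1$ we use the second. In both
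cases $j/r^2\le1+z+e^{2r}z^2$.

If instead $r\ge\tau(v)$, then $j=0$, while $1+z+z^2\ge3/4$ for every
real $z$. Thus, for all $v$ and $r$,
\begin{equation}\label{eq:pointwise}
 \frac{j(v,r)}{r^2}+\frac34\1_{\{\tau(v)\le r\}}\le1+z+e^{2r}z^2.
\end{equation}

By the invariance of $\mu$ and by \eqref{eq:L2}, for every $s$,
\[
 \int_{SM}q(s)\,d\mu=\frac{4\pi}3\int_MR\dV=8\pi a_1,\qquad
 \int_{SM}q(s)^2\,d\mu\le C\beta(g).
\]
Since $\int_0^rs(1-s/r)\,ds=r^2/6$ and $z^2\le r^3\int_0^rq^2\,ds$, it
follows that
\[
 \int_{SM}z\,d\mu=-\frac{4\pi}3a_1r^2,\qquad
 \int_{SM}z^2\,d\mu\le C\beta(g)r^4.
\]
Now integrate \eqref{eq:pointwise} over $SM$ and multiply by $r^2$.
\end{proof}

\subsection{Dirichlet's principle}

The Green function of $\Delta+4$ on $\mathbb R^3$ and its energy
density are
\begin{align*}
 u(r)&=\int_0^\infty e^{-4t}(4\pi t)^{-3/2}e^{-r^2/4t}\,dt
       =\frac{e^{-2r}}{4\pi r},\\
 w(r)&=u'(r)^2+4u(r)^2=\frac{e^{-4r}(1+4r+8r^2)}{16\pi^2r^4}.
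\end{align*}

\begin{lemma}\label{lem:dirichlet}
Every $(M,g)$ satisfies
\[
 \int_0^\infty e^{-4t}\bigl(H_g(t)-(4\pi t)^{-3/2}a_0\bigr)\,dt
 +\int_0^\infty w(r)\bigl(A(r)-4\pi r^2a_0\bigr)\,dr\ge0.
\]
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $g$; none of them
survives in the conclusion. Let $p_t$ be the heat kernel. Its local
expansion \cite[Chapter~VI]{ChavelE}, whose leading coefficient is
$1+O(d^2)$, shows that
\begin{equation}\label{eq:local-heat}
 p_t(x,y)=(4\pi t)^{-3/2}e^{-d(x,y)^2/4t}+O(t^{-1/2})
\end{equation}
uniformly for $0<t\le1$ and $(x,y)$ near the diagonal. Fix $x$ and put
\[
 G(y)=\int_0^\infty e^{-4t}p_t(x,y)\,dt,\qquad U(y)=u(d(x,y)).
\]
Then $(\Delta+4)G=0$ away from $x$, and $\int_MG\dV=1/4$. By
\eqref{eq:local-heat} and dominated convergence,
\begin{equation}\label{eq:mass}
 \lim_{y\to x}(G-U)(y)=m(x):=
 \int_0^\infty e^{-4t}\bigl(p_t(x,x)-(4\pi t)^{-3/2}\bigr)\,dt.
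\end{equation}
In particular $G=O(d^{-1})$ near $x$, and the interior gradient
estimate gives $|\nabla G|=O(d^{-2})$.

Let $B_\varepsilon$ be the ball of small radius $\varepsilon$ about
$x$. For functions that are Lipschitz outside $B_\varepsilon$, such as
$G$ and $U$, write
\[
 E(f_1,f_2)=\int_{M\setminus B_\varepsilon}
 \bigl(\langle\nabla f_1,\nabla f_2\rangle+4f_1f_2\bigr)\dV.
\]
The whole argument rests on the inequality
\begin{equation}\label{eq:square}
 0\le E(G-U,G-U)=E(G,G-2U)+E(U,U).
\end{equation}

Green's formula gives
$E(G,f)=\int_{\partial B_\varepsilon}f\,(-\partial_rG)$. Taking $f=1$,
we see that the flux of $G$ is
\[
 \int_{\partial B_\varepsilon}(-\partial_rG)
 =4\int_{M\setminus B_\varepsilon}G\dV=1+O(\varepsilon^2).
\]
On $\partial B_\varepsilon$ we have $G-2U=m(x)-u(\varepsilon)+o(1)$
by \eqref{eq:mass}. Since $\int_{\partial B_\varepsilon}|\nabla G|=O(1)$
and $u(\varepsilon)=O(\varepsilon^{-1})$, we obtain
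\[
 E(G,G-2U)=m(x)-u(\varepsilon)+o(1).
\]

In polar coordinates, $E(U,U)=\int_\varepsilon^\infty wA_x\,dr$.
The identity $(r^2uu')'=r^2w$ gives
\[
 \int_\varepsilon^\infty4\pi r^2w\,dr
 =u(\varepsilon)e^{-2\varepsilon}(1+2\varepsilon)=u(\varepsilon)+o(1).
\]
The terms $u(\varepsilon)$ thus cancel in \eqref{eq:square}, and
letting $\varepsilon\to0$ leaves
\[
 m(x)+\int_0^\infty w(r)\bigl(A_x(r)-4\pi r^2\bigr)\,dr\ge0.
\]
Both this integral and the one in \eqref{eq:mass} converge absolutely
and uniformly in $x$, by \eqref{eq:local-heat} and because
$A_x(r)-4\pi r^2=O(r^4)$ at $0$. Integrating over $x$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By the definition of $\beta(g)$, the first integral in
Lemma~\ref{lem:dirichlet} is at most
\[
 \int_0^\infty e^{-4t}
 \bigl((4\pi)^{-3/2}a_1t^{-1/2}+\beta(g)t^{1/2}\bigr)\,dt
 \le\frac{a_1}{16\pi}+C\beta(g).
\]
We have $\int_0^\infty wr^4\,dr=3/(64\pi^2)$ and
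$\int_0^\infty wr^6e^{2r}\,dr<\infty$. By Lemma~\ref{lem:area}, the
second integral is therefore at most
\[
 -\frac{a_1}{16\pi}+C\beta(g)-\frac34\int_0^\infty w(r)r^2N(r)\,dr.
\]
The terms in $a_1$ cancel when we add the two bounds. As $N$ is
nonnegative and nondecreasing, Lemma~\ref{lem:dirichlet} gives
$N(1)\int_1^\infty wr^2\,dr\le C\beta(g)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

It remains to see that one closed geodesic makes many geodesics stop
minimizing.

\begin{lemma}\label{lem:loop}
If $K(g)\le1$ and $\inj(g)=1/2$, then $N(1)\ge c$.
\end{lemma}

\begin{proof}
Since $\conj(g)\ge\pi$, \eqref{eq:klingenberg} provides a closed
geodesic of length $1$. Let $v_0\in S_{x_0}M$ be its initial vector.
Let $W\subset SM$ consist of the vectors obtained from $v_0$ by parallel
transport along a radial geodesic of length less than $1/10$, followed
by a rotation through an angle less than $1/10$. By
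\eqref{eq:comparison},
\[
 \mu(W)=2\pi\bigl(1-\cos\tfrac1{10}\bigr)
        \Vol B\bigl(x_0,\tfrac1{10}\bigr)\ge c.
\]

Given $v\in W$, these two motions form a path $v(s)$ in $SM$ from $v_0$
to $v$. The Jacobi fields $J_s(r)=\partial_s\gamma_{v(s)}(r)$ satisfy
\[
 \int\bigl(|J_s(0)|+|J_s'(0)|\bigr)\,ds<\frac15.
\]
The curvature bound gives $|J_s''|\le|J_s|$, so
$|J_s(1)|\le3(|J_s(0)|+|J_s'(0)|)$ by Gronwall's inequality. Hence the
curve $s\mapsto\gamma_{v(s)}(1)$, which joins $x_0$ to $\gamma_v(1)$,
has length less than $3/5$. It follows that
\[
 d(\gamma_v(0),\gamma_v(1))<\tfrac1{10}+\tfrac35<1.
\]
Thus $\tau(v)<1$ for every $v\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\rho=\min\{2\inj(g),K(g)^{-1/2}\}$ and $h=\rho^{-2}g$. Then
$K(h)\le1$ and $\inj(h)\ge1/2$, and at least one of these is an
equality. If $K(h)=1$, Theorem~\ref{thm:curvature} gives
$\beta(h)+|a_4(h)|\ge c$. If $\inj(h)=1/2$, Lemma~\ref{lem:loop} and
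Theorem~\ref{thm:cut} give $\beta(h)\ge c$. In either case
$\Theta(h)\ge c$, after decreasing $c$.

Finally, $H_h(t)=H_g(\rho^2t)$ shows that $\beta(h)=\rho\beta(g)$ and
$a_4(h)=\rho^5a_4(g)$. Therefore $\rho\,\Theta(g)=\Theta(h)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All manifolds with spectrum $\Lambda$ have the same value
$\Theta_\Lambda\in(0,\infty)$ of $\Theta$. By \eqref{eq:klingenberg}
and Theorem~\ref{thm:quant}, each of them satisfies
\[
 \ell(g)\ge2\inj(g)\ge\varepsilon_\Lambda:=c/\Theta_\Lambda.
\]
The compactness and finiteness assertions now follow from
Theorem~\ref{thm:anderson}.
\end{proof}

\end{document}
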